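\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the explosive instability of a nonlinear forward-backward heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quasilinear forward-backward heat equation which governs a viscous film inside a rotating cylinder in the absence of surface tension. Its linear model has only neutrally stable modes, yet Benilov, O'Brien and Sazonov predicted an explosive instability. We prove that the nonlinear equation has such an instability. Every subcritical steady film admits arbitrarily small disturbances which blow up in finite time, concentrating a positive mass at one point. The cause is an imbalance between the lengths of the diffusive and anti-diffusive arcs. The same lengths settle a question of Boulton, Marletta and Rule about the linear equation.
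\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Let $\varepsilon>0$ and $\T=\R/2\pi\Z$. The nonlinear forward-backward heat equation
\begin{equation}\label{film}
\partial_t h+\partial_x\Big(h-\frac{h^3}{3}\cos x+\frac{\varepsilon}{3}\,h^3\sin x\;\partial_xh\Big)=0,\qquad x\in\T,
\end{equation}
governs the thickness $h>0$ of a viscous film inside a rotating horizontal cylinder. It is the lubrication model of \cite{BKO} without surface tension; see also \cite[\S1]{KLV}. It is diffusive on the floor $(-\pi,0)$ and anti-diffusive on the ceiling $(0,\pi)$. For every subcritical flux $0<Q<2/3$ it has a steady solution $0<h_*<1$. Small disturbances of a thin steady film are modelled by
\begin{equation}\label{lin}
\partial_tu+\ell[u]=0,\qquad \ell[u]=(fu')'+u',
\end{equation}
where $f$ is a small positive multiple of $\sin x$. Benilov, O'Brien and Sazonov \cite{BOS} found by asymptotic and numerical methods that the normal modes are all neutrally stable, while other disturbances become singular in finite time. They called this an explosive instability; see also \cite{Ben}.

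The spectral half of this picture is well understood. The spectrum of $\ell$ is discrete and purely imaginary \cite{Dav,Weir,BLM}. The eigenfunctions are complete, but they are not an unconditional basis \cite{CKP}. For the evolution problem, Chugunova, Karabash and Pyatkov \cite{CKP} proved non-existence for data of limited smoothness on the ceiling. Boulton, Marletta and Rule \cite{BMR} extended this to more general $f$, and asked whether data supported on the floor have solutions. Ill-posedness persists for the nonlinear equation \cite{CP}, as discussed in \cite{KLV}. Such results do not produce a solution which explodes. To our knowledge none has been constructed for \eqref{film}.

In the present paper we construct them, arbitrarily close to the steady film. In Theorem~\ref{main} we show that there is $T_0>0$ such that, whenever $0<\eta<T\le T_0$, equation \eqref{film} has a positive classical solution on $[0,T)\times\T$ with
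\[
\|h-h_*\|_{C^k([0,T-\eta]\times\T)}<\eta
\qquad\text{and}\qquad
\max_x h(t,x)\asymp (T-t)^{-1/5}.
\]
As $t\to T$, a drop of positive mass forms at a single point of the ceiling. Here $k\geq1$ is any integer below an exponent $\nu>14/\varepsilon$, which comes from the singular point $x=\pi$.

The mechanism is geometric. Let $S_+$ and $S_-$ be the lengths of the ceiling and the floor in the metric $dx/\sqrt{|A|}$, where $A$ is the coefficient of $\partial_x^2$. An oscillation of frequency $\omega$ imposed at $x=\pi$ reaches $x=0$ by two routes, damped by about $\exp(-S_\pm\sqrt{\omega/2})$. A solution on the circle must match the two outputs. Suppose that $S_+>S_-$, and reverse time. Crossing the ceiling then gains more Gevrey regularity in $t$ than is spent in continuing the solution sideways across the floor. The surplus leaves an arc of length $S_+-S_-$, adjacent to $\pi$, on which a singularity can be prescribed. For the steady film this arc is empty. In \eqref{film}, however, the lengths depend on $h$, and an arbitrarily small disturbance can open it.

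This threshold is exact for \eqref{lin}. We consider any $f:\R\longrightarrow\R$ which is
\begin{enumerate}
\item\label{c1} continuous and $2\pi$-periodic, and
\item\label{c2} such that $f(x)/\sin x$ extends to a positive continuous function on $\T$.
\end{enumerate}
No symmetry is imposed. In Theorem~\ref{support} we show that non-zero data supported on the floor can have a solution if and only if $S_->S_+$, and we locate their supports. The coefficients in \cite{BMR} are odd, so the answer to the question raised there is negative.

Several of our tools come from elsewhere. Solving a nonlinear heat equation sideways in Gevrey classes is a method of control theory \cite{GL,LR}; for sharp Fourier-weighted classes in the linear case see \cite{DL}. Singularities have been built by reversing a smoothing flow for vortex sheets \cite{DR,CO} and for the Muskat problem \cite{CCFG}. In Lemma~\ref{background} we adapt the parameter trick of \cite{Ang}.

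\section{The time independent system}\label{ode}

Let $f$ satisfy conditions \ref{c1}-\ref{c2}, and let $m,b$ be positive and continuous on $[-\pi,\pi]$. Put
\[
s(x)=\int_0^x\sqrt{\frac{m}{|f|}}\,dy,\qquad S_\pm=|s(\pm\pi)|,\qquad
\gamma(\lambda)=\Re\sqrt\lambda=\sqrt{\frac{|\lambda|+\Re\lambda}{2}}.
\]
The last formula shows that $\gamma$ is subadditive. For continuous $g_1,g_2$ we consider the system
\begin{equation}\label{sys}
q'=\lambda(mw+g_1),\qquad q=fw'+bw+g_2,
\end{equation}
and we write $|g|=|g_1|+|g_2|$. A solution is a pair $(w,q)$ which is continuous on the closed interval in question and satisfies \eqref{sys} for $x\ne0,\pm\pi$. The reflection $x\mapsto-x$ turns the system on $[-\pi,0]$ into a system of the same kind on $[0,\pi]$, with $-\lambda$ in place of $\lambda$.

On $(0,\pi)$ the integrating factor $p=\exp\int_{\pi/2}^xb/f$ increases from $0$ to $\infty$. Solutions of $fw'+bw=g$ satisfy
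\begin{equation}\label{mean}
w(x)=\frac{p(x')}{p(x)}\,w(x')+\frac1{p(x)}\int_{x'}^x\frac gb\,dp,\qquad 0<x'<x<\pi .
\end{equation}
For bounded $g$, exactly one of them is bounded near $0$, namely
\[
Kg(x)=\frac1{p(x)}\int_0^x\frac gb\,dp .
\]
This is a weighted mean of $g/b$ over $[0,x]$. If $g$ is continuous on $[0,\pi]$, then so is $Kg$, and $Kg=g/b$ at both endpoints. We define $K$ on $[-\pi,0]$ by reflection.

Thus \eqref{sys} is a Volterra equation for $q$. It has exactly one solution for each value of $q(0)$, and this solution is entire in $\lambda$. We denote by $\phi(x,\lambda)$ the component $w$ of the solution with $g=0$ and $q(0)=1$. Then
\begin{equation}\label{phi}
\phi=\sum_{j\ge0}\lambda^j\phi_j,\qquad \phi_0=K1,\qquad \phi_{j+1}=K\int_0^xm\phi_j ,
\end{equation}
and every $\phi_j$ is positive on $(0,\pi]$.

\begin{lem}\label{half}
Let $0<\kappa\le1/2$. There exist $\Lambda_0,C>0$ with the following property. Let $|\lambda|\ge\Lambda_0$, let $(w,q)$ solve \eqref{sys} on $[0,\pi]$, and let $\varphi$ be a real Lipschitz function of $s$ with $|d\varphi/ds|\le\kappa^{-1}|\lambda|^{1/2}$. Put $U=|w|+|q|/(1+|\lambda f|^{1/2})$. Then
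\begin{equation}\label{halfest}
\|e^\varphi U\|_\infty\le C\big(e^{\varphi(y)}|q(y)|+\|e^\varphi g\|_\infty\big)
\end{equation}
holds
\begin{itemize}
\item[(a)] with $y=\pi$, if $|d\varphi/ds|\le\gamma(\lambda)-\kappa|\lambda|^{1/2}$;
\item[(b)] with $y=0$, if $d\varphi/ds\le-\gamma(\lambda)-\kappa|\lambda|^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose not. Then there is a sequence of examples, whose index we omit, such that $|\lambda|\to\infty$, $\|e^\varphi U\|_\infty=1$ and the bracket in \eqref{halfest} tends to zero. Let $e^\varphi U$ attain its maximum at $x_*$. We multiply the solution by a constant and shift $\varphi$, so that $\varphi(x_*)=0$ and $U(x_*)=1$. Along a subsequence $\lambda/|\lambda|\to\lambda_0$. Put $r=\gamma(\lambda_0)$, and note that $r\ge\kappa$ in (a). We may assume that one of two cases occurs.

\emph{Case 1: $|\lambda|f(x_*)\to\infty$.} Set
\[
x=x_*+X\sqrt{\frac{f(x_*)}{|\lambda|m(x_*)}},\qquad W=w,\qquad P=\frac{q}{\sqrt{|\lambda|m(x_*)f(x_*)}}.
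\]
By condition \ref{c2}, the range of $X$ exhausts $\R$. Locally uniformly in $X$ we have $f(x)/f(x_*)\to1$ and $|\lambda|^{1/2}(s(x)-s(x_*))\to X$. Hence $W$ and $P$ are locally bounded, and \eqref{sys} becomes
\[
W_X=P+o(1),\qquad P_X=\lambda_0W+o(1).
\]
A subsequence converges to a solution of $W''=\lambda_0W$, which is non-zero because $U(x_*)=1$. In (a) the limit is $O(e^{(r-\kappa)|X|})$ on $\R$. In (b) it is $O(e^{-(r+\kappa)|X|})$ as $X\to-\infty$. No non-zero combination of $e^{\pm\sqrt{\lambda_0}X}$ satisfies either bound.

\emph{Case 2: $|\lambda|f(x_*)$ is bounded.} Then $|\lambda||x_*-z|$ is bounded for one of the endpoints $z\in\{0,\pi\}$, and so is $\varphi(z)$. Set $X=|\lambda||x-z|$ and $c=|f'(z)|$. By \eqref{sys}, along a subsequence $q\to P$ locally uniformly on $[0,\infty)$ and $w\to W$ locally uniformly on $(0,\infty)$. The function $W$ is bounded near $0$, and
\[
\pm P'=\lambda_0m(z)W,\qquad P=\pm cXW'+b(z)W ,
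\]
with the upper sign for $z=0$. In particular $b(z)W(0+)=P(0)$.

Let $\xi=2\sqrt{m(z)X/c}$, which is the limit of $|\lambda|^{1/2}|s(x)-s(z)|$, and let $n=b(z)/c$. Then
\[
W_{\xi\xi}+\frac{1\pm2n}{\xi}W_\xi=\lambda_0W .
\]
So $\xi^{\pm n}W$ solves the modified Bessel equation of order $n$ in the variable $\sqrt{\lambda_0}\,\xi$. We claim that $W=0$.

In (a), $W$ is a multiple of $\xi^{\mp n}I_n(\sqrt{\lambda_0}\,\xi)$. For $z=0$ this is because $W$ is bounded near $0$. For $z=\pi$ it is because $P(0)=0$. This function grows like $e^{r\xi}$ up to a power of $\xi$, whereas $W=O(e^{(r-\kappa)\xi})$. Hence $W=0$.

In (b) with $z=0$, $W$ is a multiple of $\xi^{-n}I_n(\sqrt{\lambda_0}\,\xi)$ and $P(0)=0$, so $W=0$. In (b) with $z=\pi$ we have $W=O(e^{-(r+\kappa)\xi})$, which is faster than any non-zero solution decays. The claim follows, and then $P=0$ as well.

Thus $q$ and $g_2$ tend to zero uniformly for bounded $X$. It follows that $w(x_*)\to0$. For $z=0$ use $w=K(q-g_2)$. For $z=\pi$ use \eqref{mean}, with $x'$ at a fixed large value of $X$. This contradicts $U(x_*)=1$.
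\end{proof}

Let $0\le\alpha\le\pi/2$. We call a Lipschitz function $\rho\ge0$ of $s\in[-S_-,S_+]$ an \emph{$\alpha$-weight} if, regarded as a function of $x$, it satisfies $\rho(\pi)=0<\rho(-\pi)$ and
\[
\operatorname*{ess\,sup}_{(0,\pi)}\Big|\frac{d\rho}{ds}\Big|<1,\qquad
\operatorname*{ess\,inf}_{(-\pi,0)}\frac{d\rho}{ds}>\tan\frac\alpha2 .
\]
We then write $\|g\|_\lambda=\|e^{\gamma(\lambda)\rho}g\|_\infty$. If $S_-<s_1<S_+$ and $0<\kappa<(s_1-S_-)/(s_1+S_-)$, then
\begin{equation}\label{weight}
\rho=\begin{cases}(1-\kappa)\max(s_1-s,0),& x\ge0,\\ (1-\kappa)s_1+(1+\kappa)s,&x\le0,\end{cases}
\end{equation}
is a $\pi/2$-weight. It vanishes on the arc $\{s\ge s_1\}$.

\begin{lem}\label{per}
Let $\rho$ be an $\alpha$-weight. There exist $\Lambda_0\ge1$ and $C$ such that, for $|\lambda|\ge\Lambda_0$ and $|\arg\lambda|\le\alpha$, the system \eqref{sys} on $[-\pi,\pi]$ has exactly one solution with a prescribed jump $j=q(\pi)-q(-\pi)$. It depends holomorphically on $\lambda$, and
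\[
\|w\|_\lambda+|\lambda|^{-1/2}\|q\|_\lambda\le C\big(|j|+\|g\|_\lambda\big).
\]
\end{lem}

\begin{proof}
In the sector we have $\gamma(\lambda)\ge|\lambda/2|^{1/2}$ and $\gamma(-\lambda)\le\gamma(\lambda)\tan(\alpha/2)$. Hence, for small $\kappa$, the function $\varphi=\gamma(\lambda)\rho$ satisfies (a) of Lemma~\ref{half} on $[0,\pi]$. After reflection it satisfies (b) on $[-\pi,0]$. Applying the two estimates in this order gives
\[
\|U\|_\lambda\le C\big(|q(\pi)|+\|g\|_\lambda\big)
\le C\big(|j|+e^{-\gamma(\lambda)\rho(-\pi)}\|U\|_\lambda+\|g\|_\lambda\big).
\]
For large $\Lambda_0$ the middle term is absorbed. This proves the estimate and uniqueness. The jump is an affine function of $q(0)$ whose coefficients are entire in $\lambda$, and its slope is non-zero by uniqueness. Existence and holomorphy follow.
\end{proof}

\section{Supports of initial data for the linear equation}\label{linear}

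In this section $m=b=1$. Let $L$ be the operator $\ell$ in $L^2(\T)$ with domain
\[
\dom(L)=\{Kq: q\in H^1(\T)\},\qquad LKq=q'.
\]
It is closed. Under the hypotheses of \cite{BMR} it is the operator constructed there. By a solution of \eqref{lin} on $[0,T]$ with datum $u_0$ we mean, as usual, a function $u\in C([0,T];L^2)$ such that
\[
\int_0^tu\in\dom(L)\qquad\text{and}\qquad u(t)+L\int_0^tu=u_0 .
\]
This includes all solutions for which $Lu$ is integrable in time.

\begin{thm}\label{support}
Let $f$ satisfy conditions \ref{c1}-\ref{c2}, and let $u_0\in L^2(\T)$ vanish on $(0,\pi)$.
\begin{itemize}
\item[(a)] If \eqref{lin} has a solution with datum $u_0$ for some $T>0$, then $u_0=0$ on $\{-S_+<s<0\}$. In particular $u_0=0$ if $S_-\le S_+$, as is the case for odd $f$.
\item[(b)] If $u_0\in\dom(L)$, $Lu_0$ is continuous and $\supp u_0\subset\{-S_-<s<-S_+\}$, then \eqref{lin} has a solution with datum $u_0$ for all $T>0$.
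\end{itemize}
\end{thm}

\begin{proof}
We reflect $x$, which exchanges $S_+$ and $S_-$. The equation becomes $\partial_tu=Lu$, and $u_0$ vanishes on $(-\pi,0)$.

(a) We must show that $u_0=0$ where $0<s<S_-$. The function $w=\int_0^Te^{-\lambda t}u\,dt$ satisfies $(\lambda-L)w=u_0-e^{-\lambda T}u(T)$. It therefore solves \eqref{sys} with $g_1=0$ and $g_2=\int_0^x(u_0-e^{-\lambda T}u(T))$. Hence
\begin{equation}\label{split}
w=q(0)\phi+E-e^{-\lambda T}E_T .
\end{equation}
Here $E$ and $E_T$ are the solutions with $q(0)=0$ and $g_1=0$, and with $g_2$ equal to $\int_0^xu_0$ and $\int_0^xu(T)$ respectively. Note that $E=0$ for $x\le0$. By Lemma~\ref{half}(b), $\phi$, $E$ and $E_T$ are entire functions of $\lambda$ of order at most $1/2$, uniformly in $x$.

For $\Re\lambda\ge0$ the norm $\|w\|_{L^2}$ is bounded. So for large $\lambda$ we have $q=q(0)+O(|\lambda|)$, and $w=q(0)+O(|\lambda|)$ because $K1=1$. It follows that $w=O(|\lambda|)$ uniformly in $x$.

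Fix $x$ with $0<s(x)<S_-$, and let $\arg\lambda=\pm\alpha$ with $0<\alpha<\pi/2$. The last term of \eqref{split} tends to zero on these rays. Evaluating \eqref{split} at $-\pi$ gives $q(0)\phi(-\pi,\lambda)=O(|\lambda|)$. Lemma~\ref{half}, with $\varphi$ linear in $s$, gives
\[
|\phi(x,\lambda)|\le Ce^{(\cos\frac\alpha2+\kappa)s(x)|\lambda|^{1/2}},\qquad
|\phi(-\pi,\lambda)|\ge C^{-1}e^{(\sin\frac\alpha2-\kappa)S_-|\lambda|^{1/2}} .
\]
Take $\alpha$ close to $\pi/2$ and $\kappa$ small. Then $q(0)\phi(x,\lambda)\to0$, so $E(x,\lambda)=O(|\lambda|)$ on both rays. By the Phragm\'en--Lindel\"of principle, $E(x,\cdot)$ is a polynomial of degree at most one.

The Taylor coefficients of $E$ are $E_0=-K\int_0^xu_0$ and $E_{j+1}=K\int_0^xE_j$. We have shown that $E_2=0$ where $0<s<S_-$. Differentiating, we find in turn that $E_1$, $E_0$ and $u_0$ vanish there.

(b) Choose the weight \eqref{weight} so that it vanishes on $\supp u_0$. Apply Lemma~\ref{per} with $g_1=-\lambda^{-2}Lu_0$, $g_2=0$ and $j=0$. The solution $w\in\dom(L)$ is holomorphic and $O(|\lambda|^{-2})$ in a right half-plane, and $(\lambda-L)(\lambda^{-1}u_0+w)=u_0$. As $L$ is closed, the inverse Laplace transform of $\lambda^{-1}u_0+w$ is the required solution.
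\end{proof}

Non-zero data as in (b) exist whenever $S_->S_+$. Take $u_0=Kq$, where $q$ is smooth and supported in the arc, and $\int q\,dp=0$.

\section{Analytic solutions near the steady film}\label{analytic}

From now on we reverse time in \eqref{film} and use the unknown $v=h^4$. Let
\[
f=\frac{\varepsilon}{12}\sin x,\quad \beta(v)=v^{1/4},\quad F(x,h)=h-\frac{h^3}3\cos x,\quad G(x,v)=F(x,\beta(v)).
\]
The equation becomes
\begin{equation}\label{rev}
\partial_t\beta(v)=\partial_xq,\qquad q=f\partial_xv+G(x,v),
\end{equation}
and it is now forward parabolic on $(0,\pi)$. By a \emph{solution} we mean a positive $v$ such that $v$, $\partial_tv$, $q$ and $\partial_xq$ are continuous on the circle, and \eqref{rev} holds for $x\neq0,\pi$. Necessarily $q=G(x,v)$ at $x=0,\pi$. Since $G(\pi,\cdot)$ is increasing, a solution on $[-\pi,\pi]$ is periodic as soon as $q$ is. Note that $G_v>0$ for $0<v<1$.

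Fix $0<Q<2/3$. Let $v_0(x)\in(0,1)$ be the root of $G(x,v_0)=Q$. On $(0,\pi)$ the equation $fv'=Q-G(x,v)$ leaves the interval $[v_0(\pi),v_0(0)]$ invariant as $x$ increases. A limit of solutions started at $x=1/n$ is a solution $v_*$ with values in this interval. By the mean value theorem $fv_*'+bv_*=bv_0$, where $b$ lies between positive constants. So $v_*$ is a weighted mean of $v_0$, and it is continuous on $[0,\pi]$. Its even extension gives the \emph{steady film} $h_*=\beta(v_*)$. Since $h_*(\pi)<Q<2/3$,
\[
\nu:=\frac{G_v(\pi,v_*(\pi))}{|f'(\pi)|}=\frac{3(1+h_*(\pi)^2)}{\varepsilon\,h_*(\pi)^3}>\frac{14}\varepsilon .
\]

We will estimate time derivatives. The next lemma converts these into spatial derivatives.

\begin{lem}\label{reg}
Let $1\le k<\nu$ and let $J$ be a compact interval. Let $v$ be a solution of \eqref{rev} on $J\times\T$ with $\partial_t^jv$ continuous for $j\le k$. If $v$ is sufficiently close to $v_*$ on the lines $x=0$ and $x=\pi$, then $v\in C^k(J\times\T)$. If $\max_{j\le k}\|\partial_t^j(v-v_*)\|_\infty\to0$ along a sequence of such solutions, then $v\to v_*$ in $C^k(J\times\T)$.
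\end{lem}

\begin{proof}
Away from the two lines both claims follow by differentiating
\[
q=G(0,v(t,0))+\int_0^x\partial_t\beta(v)\,dy,\qquad \partial_xv=\frac{q-G}{f}.
\]
Near the lines we treat $z=\partial_t^j\partial_x^iv$, where $i\ge1$ and $i+j\le k$. We use induction on $i$ and, for fixed $i$, on $j$. Differentiating \eqref{rev} gives
\[
f\partial_xz+Bz=g,\qquad B=G_v+if',
\]
where $g$ involves only derivatives already treated. Since $i<\nu$, $B$ is positive near both lines.

By \eqref{mean} and its reflection, $z\to g/B$ as $x\to\pi$ from either side, uniformly in $t$. Near $x=0$ we have $B>f'$, so the homogeneous solution $1/p$ is not integrable. As $z$ is the derivative of a bounded function, $z=Kg$. Thus $z$ extends continuously across both lines.

Finally, let $z_*,B_*,g_*$ correspond to $v_*$. The difference $z-z_*$ solves the same equation with right-hand side $g-g_*-(B-B_*)z_*$. This tends to zero by induction, and the same formulae give $z\to z_*$ uniformly.
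\end{proof}

By a \emph{Gevrey cut-off} we mean a real compactly supported function with $|\chi^{(j)}|\le C^{j+1}(j!)^{3/2}$. Its Fourier transform is $O(\exp(-|\omega|^{2/3}/C))$, and so is that of its product with an analytic function.

We now construct exact solutions for which $S_+>S_-$, on a time interval independent of their size. We first solve the equation in imaginary time, where Lemma~\ref{per} is needed only for real $\lambda$.

\begin{lem}\label{background}
There exist $r,a_0,C>0$ such that for $0<a<a_0$ equation \eqref{rev} has a solution $\bar v$ on $(-r,r)\times\T$ with the following properties. It extends to a holomorphic function of $t$ in the disc $|t|<r$ with values in $C(\T)$, and $\|\bar v(t)-v_*\|_\infty\le Ca$ in this disc. The lengths computed with $m=\beta'(\bar v(0))$ satisfy $S_+-S_-\ge a/2$.
\end{lem}

\begin{proof}
\emph{Step 1: the linear problem.} In this proof $m=\beta'(v_*)$ and $b=G_v(\cdot,v_*)$. Both are even, so $S_+=S_-=:S$ and $\phi(-x,\lambda)=\phi(x,-\lambda)$. By \eqref{phi}, the function
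\[
D(\lambda)=\int_{-\pi}^\pi m\,\phi(x,\lambda)\,dx
\]
is even, and positive for real $\lambda$.

Let $\rho$ be the $0$-weight equal to $(S-s)/2$ for $x\ge0$ and to $S/2+s/4$ for $x\le0$. For $l=1,2$ let $Y_l$ be the space of series $w=\sum_{n\in\Z}w_n(x)e^{in\theta}$, with $w_n\in C[-\pi,\pi]$, such that
\[
\|w\|_{Y_l}=\sum_n(1+|n|)^l\max_x\,e^{\sqrt{|n|}\,\rho(x\sgn n)}|w_n(x)|<\infty .
\]
For each $x$ the exponent is subadditive in $n$, so $Y_l$ is a Banach algebra. It contains $C[-\pi,\pi]$ and the periodised Gevrey cut-offs in $\theta$.

For a smooth periodic function $M=\sum M_ne^{in\theta}$, consider
\begin{equation}\label{imag}
\begin{gathered}
-i\partial_\theta(mw+g_1)+g_0=\partial_xq,\qquad q=f\partial_xw+bw+g_2,\\
\int_{-\pi}^\pi(mw+g_1)\,dx=M(\theta).
\end{gathered}
\end{equation}
Each Fourier mode has a unique solution, because $D(n)\ne0$. For $n\ne0$ it solves \eqref{sys} with $\lambda=n$, source $(g_{1,n}+g_{0,n}/n,\,g_{2,n})$ and jump $nM_n+\int g_{0,n}\,dx$. Lemma~\ref{per} applies for large positive $n$, and after reflection for large negative $n$. Therefore
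\begin{equation}\label{imagest}
\|w\|_{Y_l}\le C\Big(\sum_{i=0}^2\|g_i\|_{Y_l}+\sum_n(1+|n|)^{l+1}|M_n|\Big).
\end{equation}
For $g=0$ the solution is $w_n=M_n\phi(\cdot,n)/D(n)$.

\emph{Step 2: the choice of $M$.} Let $\varpi=-\beta''(v_*)/(2\sqrt{m|f|})$, which is even, positive and integrable. If the lengths are computed with $\beta'(v_*+V)$, then
\begin{equation}\label{gap}
S_+-S_-=-\int_{-\pi}^\pi\sgn(x)\,\varpi V\,dx+O(\|V\|_\infty^2).
\end{equation}
Put
\[
d_n=\frac1{D(n)}\int_{-\pi}^\pi\sgn(x)\,\varpi\,\phi(x,n)\,dx .
\]
This sequence is odd, and $d_n>0$ for $n>0$ by \eqref{phi}. Lemma~\ref{per} gives $|\phi(x,n)/D(n)|\le Cne^{-\sqrt n\rho(x)}$ for $n>0$. So $d_n=o(n)$ by dominated convergence.

It follows that $d_n$ is not a polynomial in $n$. Hence the distribution $\sum d_ne^{-in\theta}$ is not supported at $\theta=0$. We can therefore choose a smooth $M$, vanishing near $\theta=0$, such that $\sum M_nd_n=-1$. Replacing $M(\theta)$ by $\frac12(M(\theta)+\overline{M(-\theta)})$, we may take all $M_n$ real.

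\emph{Step 3: the nonlinear problem.} Let $\chi(\theta)$ be an even Gevrey cut-off which equals $1$ near $0$ and whose support is disjoint from that of $M$. For small complex $z$ we work on the path $t=i\theta+z\chi(\theta)$. Put
\[
c=(1-iz\chi')^{-1},\qquad \mathcal T=-ic\,\partial_\theta,\qquad \mathcal V=\partial_z-\chi\mathcal T .
\]
Then $\mathcal T$ is differentiation with respect to $t$ along the path. As $\partial_zc=i\chi'c^2$, the operators $\mathcal T$ and $\mathcal V$ commute. We solve
\begin{equation}\label{path}
\mathcal T\beta(v)=\partial_xq,\qquad q=f\partial_xv+G(x,v),\qquad \int_{-\pi}^\pi\big(\beta(v)-\beta(v_*)\big)dx=aM .
\end{equation}
Write $v=v_*+w$ and $B=\beta(v)-\beta(v_*)$. Since $cM=M$, this is \eqref{imag} with $q-Q$ in place of $q$, with $aM$ in place of $M$, and with
\[
g_0=i(\partial_\theta c)B,\qquad g_1=cB-mw,\qquad g_2=G(x,v)-G(x,v_*)-bw .
\]
These are holomorphic functions of $(z,w)$ near $0$ in $\mathbb C\times Y_l$. They vanish at $w=0$, and their derivatives in $w$ are $O(|z|+\|w\|_{Y_l})$.

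By \eqref{imagest} and the implicit function theorem, there is a unique small solution $w\in Y_2$. It is holomorphic in $(a,z)$ near $0$ and vanishes for $a=0$. If $a$ and $z$ are real, then all the data have real Fourier coefficients, and by uniqueness so does $w$.

\emph{Step 4: return to real time.} Apply $\mathcal V$ to \eqref{path}, and note that $\mathcal VM=0$. We find that $\mathcal Vv\in Y_1$ solves the linearisation of \eqref{path} with zero right-hand side. For small $a$ and $z$, \eqref{imagest} with $l=1$ forces $\mathcal Vv=0$. Thus $\partial_zv=\mathcal Tv$ near $\theta=0$.

Let $\bar v(t,x)$ be the value of $v$ at $z=t$ and $\theta=0$. Then $\bar v$ satisfies \eqref{rev} on $[-\pi,\pi]$, and it is real for real $a$ and $t$. Its mass $\int\beta(\bar v)\,dx$ is constant, so its flux is periodic. Finally,
\[
\bar v(0)=v_*+a\sum_nM_n\frac{\phi(\cdot,n)}{D(n)}+O(a^2).
\]
By \eqref{gap} and the choice of $M$, $S_+-S_-=a+O(a^2)$.
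\end{proof}

\section{The forced equation}\label{forced}

In this section and in Theorem~\ref{drop} we assume the following.

\medskip\noindent(H) \emph{The function $\bar v$ is a solution of \eqref{rev} with $0<\bar v<1$. It is holomorphic in $t$ in a complex neighbourhood of $[0,T]$, with values in $C(\T)$. A single function $\rho(x)$ is a $\pi/2$-weight for $m(t,\cdot)=\beta'(\bar v(t))$, for every $t\in[0,T]$. It vanishes on an interval $I=(x_1,x_2)$ with $0<x_1<x_2<\pi$.}
\medskip

We put $b(t,x)=G_v(x,\bar v(t,x))$. A force acting in $I$ needs only finitely many derivatives.

\begin{lem}\label{outer}
Assume (H) and let $k\ge1$. There exist $\delta,C>0$ with the following property. To every real $R\in C^{k+1}(\R\times\T)$, supported in $[0,T]\times\overline I$ and of norm at most $\delta$, we can assign $w=w[R]$ such that $v=\bar v+w$ is a solution on $[0,T]\times\T$ of
\begin{equation}\label{force}
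\partial_t\beta(v)=\partial_x\big(f\partial_xv+G(x,v)\big)+R,\qquad v(0)=\bar v(0).
\end{equation}
The derivatives $\partial_t^jw$ are continuous for $j\le k$, $w[0]=0$, and
\[
\max_{j\le k}\|\partial_t^j(w[R]-w[R'])\|_\infty\le C\|R-R'\|_{C^{k+1}} .
\]
\end{lem}

\begin{proof}
\emph{Step 1: the space.} Let $\Lambda\ge1$ and write $\lambda=\Lambda+i\omega$. Let $X$ be the Banach space of functions which vanish for $t\le0$ and have the form
\[
w(t)=\frac1{2\pi}\int_\R e^{\lambda t}\tilde w(\lambda)\,d\omega,\qquad
\|w\|_X=\frac1{2\pi}\int_\R|\lambda|^k\|\tilde w(\lambda)\|_\lambda\,d\omega<\infty ,
\]
where $\tilde w(\lambda)\in C[-\pi,\pi]$. This norm controls $\partial_t^jw$ uniformly on $[0,T]$ for $j\le k$.

Let $c(t,x)$ have Fourier transform $\hat c$ in $t$. We have
\[
\gamma(\lambda+i\omega')\le\gamma(\lambda)+\min\big(\gamma(i\omega'),|\omega'|/\sqrt\Lambda\big).
\]
Hence multiplication by $c$ has norm on $X$ at most
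\[
N(c)=\frac1{2\pi}\int_\R\Big(1+\frac{|\omega|}\Lambda\Big)^k\max_x\,e^{\rho(x)\min(\gamma(i\omega),|\omega|/\sqrt\Lambda)}|\hat c(\omega,x)|\,d\omega .
\]
We use two consequences.

First, since $\gamma(i\omega)\le\gamma(\lambda)$,
\begin{equation}\label{m1}
N(e^{-\Lambda t}w)\le2^k\|w\|_X .
\end{equation}
Second, let $\chi(t)$ be a Gevrey cut-off, and let $c$ be holomorphic in a fixed complex neighbourhood of its support. Then, by dominated convergence for the limit,
\begin{equation}\label{m2}
N(\chi c)\le C\sup|c|,\qquad \lim_{\Lambda\to\infty}N(\chi c)=\frac1{2\pi}\int_\R\|\widehat{\chi c}(\omega)\|_\infty\,d\omega .
\end{equation}

\emph{Step 2: frozen coefficients.} For $g_1,g_2\in X$ consider
\begin{equation}\label{linprob}
\partial_t(mw+g_1)=\partial_xq,\qquad q=f\partial_xw+bw+g_2,\qquad q(t,\pi)=q(t,-\pi).
\end{equation}
First freeze $m$ and $b$ at a time $t_*\in[0,T]$. For $\Lambda\geq\Lambda_0$, Lemma~\ref{per} solves the transformed problem. The solution obeys the estimate $\|w\|_X\le C\|g\|_X$, with $C$ independent of $\Lambda$, and $q$ is continuous.

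The solution operator is causal: if $g$ vanishes for $t\le t'$, so does $w$. Indeed, as an operator on continuous functions of $x$, its symbol is holomorphic and $O(e^{C|\lambda|^{1/2}})$ in $\Re\lambda\ge\Lambda$. After multiplication by $\exp(-\sigma\lambda^{2/3})$ with $\sigma>0$, the symbol is the Laplace transform of a kernel supported in $t\ge0$. Causality follows on letting $\sigma\to0$. In particular $w\in X$.

\emph{Step 3: variable coefficients.} Let $\chi$ be a Gevrey cut-off equal to $1$ near $0$. Replace $m(t_*)$ by
\[
m(t_*)+\chi\big((t-t_*)/d\big)\big(m(t)-m(t_*)\big),
\]
and similarly for $b$. The last integral in \eqref{m2} is invariant under dilations of $t$, so for the added terms it is $O(d)$. Take $d$ small and then $\Lambda$ large. A Neumann series then gives a bounded causal solution operator for the modified coefficients. These agree with $m$ and $b$ near $t=t_*$.

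By compactness we obtain a partition $0=t_0<\dots<t_n=T$ and modified coefficients $(m_i,b_i)$ which equal $(m,b)$ on $[t_{i-1},t_i]$. We now fix one $\Lambda$ which serves for all of them. We also cut off $m$ and $b$ outside a neighbourhood of $[0,T]$, so that they are multipliers on $X$.

Suppose that $g$ vanishes for $t\le t_{i-1}$, and let $w$ be the solution for $(m_i,b_i)$. Then $w$ solves \eqref{linprob} for $(m,b)$ with source
\[
g+\big((m_i-m)w,\,(b_i-b)w\big).
\]
The error vanishes for $t\le t_i$, so we can cancel it up to time $t_{i+1}$ using $(m_{i+1},b_{i+1})$. After $n$ steps we have a bounded linear map $\mathcal L:X^2\longrightarrow X$ such that $w=\mathcal Lg$ solves \eqref{linprob} for $t\le T$. It maps real functions to real functions.

\emph{Step 4: the nonlinearity.} Let $\chi$ now be a Gevrey cut-off equal to $1$ on $[0,T]$ and supported where $\bar v$ is holomorphic. It suffices to solve $w=\mathcal L(g_1,g_2)$ with
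\begin{align*}
g_1&=\chi\,\big(\beta(\bar v+w)-\beta(\bar v)-mw\big)-\int_0^tR,\\
g_2&=\chi\,\big(G(x,\bar v+w)-G(x,\bar v)-bw\big).
\end{align*}
Since $\rho=0$ on $\overline I$, we have $\|\int_0^tR\|_X\le C\|R\|_{C^{k+1}}$.

The remaining terms are power series $\sum_{j\ge2}\chi c_jw^j$. The $c_j$ are holomorphic in a fixed neighbourhood of $\supp\chi$, and $|c_j|\le C^j$ there. Write
\[
\chi c_jw^j=\big(\chi c_je^{(j-1)\Lambda t}\big)\big(e^{-\Lambda t}w\big)^{j-1}w .
\]
By \eqref{m1} and \eqref{m2}, the corresponding $j$-linear map on $X$ has norm at most $C^j$. So the nonlinearity is analytic near $0\in X$ and vanishes to second order. The contraction principle completes the proof.
\end{proof}

\section{Formation of a drop}\label{blow}

A drop is not a small perturbation, so we treat it separately inside $I$. In terms of $h=\beta(v)$, equation \eqref{rev} reads
\begin{equation}\label{pm}
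\partial_th=\partial_x\big(4fh^3\partial_xh+F(x,h)\big).
\end{equation}
On $\overline I$ it is uniformly parabolic while $h$ stays in a compact subset of $(0,\infty)$. We use the following classical facts; see \cite[Chapters III-V]{LSU} for solvability and estimates.
\begin{itemize}
\item For smooth positive initial data and compatible positive Lipschitz boundary data, the Dirichlet problem has a solution which is continuous up to the boundary and smooth for $x\in I$. It persists while $h$ stays in such a compact set.
\item The comparison principle holds, also in the presence of a source term. Solutions with equal boundary values contract in $L^1$.
\item Local upper and positive lower bounds for $h$ give interior bounds for all its derivatives. These hold up to $t=0$ wherever the initial data are controlled in $C^\infty$.
\end{itemize}

Assume (H), put $\bar h=\beta(\bar v)$ and fix $x_0\in I$. For large $n$, let $\delta_n\ge0$ be a smooth function of integral one supported in $|x-x_0|<1/n$. Let $\mathcal K$ be the set of pairs $\sigma=(\sigma_1,\sigma_2)$ of real functions on $[0,\tau_0]$ which vanish at $0$ and have Lipschitz constant at most $\delta_0$. Here $\tau_0\le\min(T,1/4)$ is chosen in the next lemma. The number $\delta_0>0$ is so small that $\bar v+\sigma_i$ stays in a fixed compact subset of $(0,1)$. For $0\le\mu\le1$ and $\sigma\in\mathcal K$ we impose
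\begin{equation}\label{data}
h(0,x)=\bar h(0,x)+\mu\delta_n(x),\qquad v(t,x_i)=\bar v(t,x_i)+\sigma_i(t)\quad(i=1,2).
\end{equation}

\begin{lem}\label{inner}
There exist $\tau_0,c,C>0$, independent of $\mu$, $n$ and $\sigma$, such that \eqref{pm}-\eqref{data} has a solution on $[0,\tau_0]\times\overline I$ with
\begin{equation}\label{bound}
c\le h^3\le C+Ct^{-3/5}\exp\big(-t^{-1/5}\xi\big),\qquad \xi=\max(|x-x_0|-1/n,\,0).
\end{equation}
If $h^0$ is the solution for $\mu=0$, then $\|h(t)-h^0(t)\|_{L^1(I)}\le\mu$.
\end{lem}

\begin{proof}
On $I$ we have $0\le F_x\le h^3/3$. So constants are subsolutions, which gives the lower bound. Solutions of $H'=H^3/3$ are supersolutions, which gives $h^0<2$. The last claim is the $L^1$ contraction.

The function $z=(h-2)_+$ vanishes near $\partial I$ and satisfies $\int z\le1$. Let $y=\int z^2$, so that $y\le\|z\|_\infty$. Multiply \eqref{pm} by $z$, and use $|F|\le Ch^3$ for $h\ge2$. This gives
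\[
y'+c\int z^3(\partial_xz)^2\le C\int_{\{z>0\}}h^3\le C(1+\|z\|_\infty^2).
\]
By the Cauchy--Schwarz inequality,
\[
\|z\|_\infty^3\le3\int z^2|\partial_xz|\le3\Big(\int z^3(\partial_xz)^2\Big)^{1/2}.
\]
Hence $y'+c\|z\|_\infty^6\le C$. In particular $y'\le C-cy^6$, so $y\le Ct^{-1/5}$.

Integrating over $(t/2,t)$, we find a time $t'$ in this interval with $\|h(t')\|_\infty\le Ct^{-1/5}$. The supersolution $H$ which starts from this value at $t'$ takes a time of order $t^{2/5}$ to double. Thus, if $\tau_0$ is small, the solution exists up to $\tau_0$ and
\[
P:=h^3\le C_1t^{-3/5}.
\]

It remains to localise this bound. We have
\[
P_t=4fPP_{xx}+\tfrac43fP_x^2+\big(4f'P+1-P^{2/3}\cos x\big)P_x+P^{5/3}\sin x .
\]
In the region $\xi\ge\xi_0t^{1/5}$ we compare $P$ with $A(t)+E$, where
\[
A'=2A^{5/3},\qquad A(0)=2,\qquad E=C_1t^{-3/5}\exp(\xi_0-t^{-1/5}\xi).
\]
The function $A$ is bounded for $t\le1/4$. In the region we have $E\le C_1t^{-3/5}$, $|E_x|=t^{-1/5}E$ and $E_{xx}=t^{-2/5}E$. So the right-hand side of the equation for $P$, evaluated at $A+E$, is at most $2A^{5/3}+C_2E/t$. The constant $C_2$ does not depend on $\xi_0$.

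On the other hand $E_t\ge(\xi_0-3)E/(5t)$. For $\xi_0>3+5C_2$, the function $A+E$ is therefore a strict supersolution. It exceeds $P$ for $t$ near $0$, on $\partial I$, and where $\xi=\xi_0t^{1/5}$. Hence $P\le A+E$ in the region. Outside the region, \eqref{bound} follows from $P\le C_1t^{-3/5}$.
\end{proof}

We now join the inner solution to the outer one.

\begin{thm}\label{drop}
Assume (H), and let $x_0\in I$, $k\ge1$ and $\eta>0$. For every sufficiently small $\mu>0$, equation \eqref{rev} has a solution $v=h^4$ on $(0,T]\times\T$, with $\partial_t^jv$ continuous for $j\le k$, such that
\begin{itemize}
\item[(a)] $|\partial_t^j(v-\bar v)|\le\eta$ for $j\le k$, outside $(0,\eta)\times I$;
\item[(b)] $h(t)\to\bar h(0)+\mu\delta_{x_0}$ as $t\to0$, weakly as measures and locally uniformly on $\T\setminus\{x_0\}$;
\item[(c)] $ct^{-1/5}\le\max_xh(t,x)\le Ct^{-1/5}$ for some $c,C>0$.
\end{itemize}
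\end{thm}

\begin{proof}
\emph{Step 1: excision of the drop.} Let $0<\tau<\min(\tau_0,\eta)$ and $\zeta(t,x)=\zeta_0(t/\tau)\zeta_1(x)$. Here $\zeta_0$ and $\zeta_1$ are smooth with values in $[0,1]$. The function $\zeta_0$ equals $1$ on $[0,1/2]$ and is supported in $t<1$. The function $\zeta_1\in C_c^\infty(I)$ equals $1$ on an open interval $I_0\ni x_0$. Let
\[
\Omega=\big([0,\tau]\times\supp\zeta_1\big)\setminus\big([0,\tau/2)\times I_0\big).
\]
For $\sigma\in\mathcal K$, let $v^\sigma=h^4$ be the solution given by Lemma~\ref{inner}. On $[0,\tau_0]\times\overline I$ put
\[
\hat v=\bar v+(1-\zeta)(v^\sigma-\bar v),\qquad
R^\sigma=\partial_t\beta(\hat v)-\partial_x\big(f\partial_x\hat v+G(x,\hat v)\big).
\]
Both $\bar v$ and $v^\sigma$ solve \eqref{rev}, so $R^\sigma$ is supported in $\Omega$.

By \eqref{bound}, for large $n$ all derivatives of $v^\sigma$ are bounded near $\Omega$, uniformly in $\sigma$, $\mu$ and $n$. Near $\Omega\cap\{t=0\}$ the functions $v^\sigma$ and $\bar v$ have the same initial data. Hence $v^\sigma-\bar v$ vanishes there to infinite order, and $R^\sigma$ extends by zero to a smooth function on $\R\times\T$.

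We claim that $\|R^\sigma\|_{C^{k+1}}$ can be made arbitrarily small, uniformly in $\sigma$ and large $n$, by choosing first $\tau$ and then $\mu$ small. Indeed,
\[
\|R^\sigma\|_{C^{k+1}}\le C\tau^{-k-3}\|v^\sigma-\bar v\|_{C^{k+3}(\Omega)}
\]
whenever the right-hand side is small. For $\mu=0$, the function $v^\sigma-\bar v$ is uniformly smooth on $[0,\tau_0]\times\supp\zeta_1$ and vanishes to infinite order at $t=0$. The last norm is then $O(\tau^{k+4})$. Now fix $\tau$. Interpolating between $\|h-h^0\|_{L^1}\le\mu$ and the uniform derivative bounds shows that $h\to h^0$ in $C^{k+3}(\Omega)$ as $\mu\to0$, uniformly in $\sigma$ and $n$. The claim follows.

\emph{Step 2: matching.} Choose $\tau$ and $\mu$ so that Lemma~\ref{outer} applies to every $R^\sigma$ and gives
\[
\max_{j\le k}\|\partial_t^jw[R^\sigma]\|_\infty\le\min(\eta,\delta_0).
\]
Then
\[
\sigma\longmapsto\big(w[R^\sigma](\cdot,x_1),\,w[R^\sigma](\cdot,x_2)\big)
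\]
maps $\mathcal K$ into itself. The set $\mathcal K$ is convex and compact in the uniform norm. The map is continuous, because $v^\sigma$ depends continuously on $\sigma$ in $C^{k+3}(\Omega)$, by compactness and uniqueness. By Schauder's theorem it has a fixed point $\sigma$. Write $w=w[R^\sigma]$.

On $[0,\tau_0]\times\overline I$ the functions $\hat v$ and $\bar v+w$ both solve \eqref{force}. They have the same initial and boundary values, so they coincide. Hence $v^\sigma=\bar v+w$ wherever both are defined and $\zeta=0$.

Define $v=v^\sigma$ on $[0,\tau_0]\times\overline I$, and $v=\bar v+w$ outside $\supp\zeta$. This is a solution of \eqref{rev} on $[0,T]\times\T$. It satisfies (a), and its conserved mass is $\int\bar h(0)+\mu$.

\emph{Step 3: the limit $n\to\infty$.} The forces $R^\sigma$ are supported in $\Omega$ and bounded in $C^{k+2}$. So a subsequence converges in $C^{k+1}$, and the functions $w$ converge by Lemma~\ref{outer}. Along a further subsequence the inner solutions converge, with all derivatives, locally uniformly on $([0,\tau_0)\times I)\setminus\{(0,x_0)\}$.

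The limit is a solution on $(0,T]\times\T$ with the same mass, and it satisfies (a). It tends to $\bar h(0)$ locally uniformly away from $x_0$. As it is positive, conservation of mass gives (b).

By \eqref{bound}, on $(0,\tau_0]\times I$ we have
\[
h\le C+Ct^{-1/5}\exp\big(-t^{-1/5}|x-x_0|/3\big).
\]
This gives the upper bound in (c). Together with (b), it also shows that the interval $|x-x_0|\le Nt^{1/5}$ carries mass at least $\mu/2$, for a large fixed $N$ and all small $t$. This gives the lower bound.
\end{proof}

With Theorem~\ref{drop} and Lemma~\ref{background} in place, we return to the original direction of time.

\begin{thm}\label{main}
Let $\varepsilon>0$ and $0<Q<2/3$, and let $h_*$ be the steady film with flux $Q$. Let $k$ be an integer with $1\le k<\nu$. There exists $T_0>0$ such that, whenever $0<\eta<T\le T_0$, equation \eqref{film} has a positive solution $h\in C^k([0,T)\times\T)$ with the following properties.
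\begin{itemize}
\item[(a)] $\|h-h_*\|_{C^k([0,T-\eta]\times\T)}<\eta$.
\item[(b)] $c(T-t)^{-1/5}\le\max_xh(t,x)\le C(T-t)^{-1/5}$ for some $c,C>0$.
\item[(c)] There exist $x_0\in(\pi-\eta,\pi)$, $0<\mu<\eta$ and $h_T$ with $\|h_T-h_*\|_{C^k(\T)}<\eta$, such that
\[
h(t)\longrightarrow h_T+\mu\,\delta_{x_0}\qquad\text{as }t\to T,
\]
weakly as measures and locally uniformly on $\T\setminus\{x_0\}$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\bar v$ be given by Lemma~\ref{background}, with $a$ small. Let $s^t$ be the arc length defined by $m=\beta'(\bar v(t))$. Let $S_\pm$ be the lengths at $t=0$, and let $S$ be their common value for $v_*$.

Define $\rho$ by \eqref{weight}, with
\[
s=s^0,\qquad s_1=\frac{S_++S_-}2,\qquad \kappa=\frac a{16S}.
\]
This choice is allowed, because $s_1-S_-\ge a/4$ and $s_1+S_-\le3S$.

By Cauchy's estimate, $|ds^t/ds^0-1|\le C_3at$ for $0\le t\le r/2$, where $C_3$ is independent of $a$. Put
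\[
T_0=\min\Big(\frac r2,\ \frac1{32SC_3}\Big).
\]
For $0\le t\le T_0$ we then have $|ds^t/ds^0-1|\le\kappa/2$, so $\rho$ is a $\pi/2$-weight at time $t$. Thus (H) holds for every $T\le T_0$ and every interval $I$ compactly contained in $\{s_1<s^0<S_+\}$. This arc shrinks to the point $\pi$ as $a\to0$.

Apply Theorem~\ref{drop} with $\min(a,\eta)$ in place of $\eta$, and with $\mu<\eta$. As $a\to0$, the resulting solutions satisfy $\partial_t^j(v-v_*)\to0$ for $j\le k$, uniformly outside $(0,\eta)\times I$. The same holds for $\bar v$ on all of $[0,T]\times\T$.

By Lemma~\ref{reg}, $v\in C^k((0,T]\times\T)$ for small $a$. The same lemma shows that $v\to v_*$ in $C^k([\eta,T]\times\T)$ and $\bar v(0)\to v_*$ in $C^k(\T)$. For small $a$, the functions $h(t,x)=\beta(v(T-t,x))$ and $h_T=\bar h(0)$ have all the stated properties.
\end{proof}

In particular, $h_*$ is not Lyapunov stable in the supremum norm, even for disturbances which are small in $C^k$ over a time interval of fixed length. The bound $T\le T_0$ arises because our argument needs $S_+>S_-$ throughout $[0,T]$. We do not know whether the quiet phase before the explosion can be arbitrarily long. We also make no claim about uniqueness for the Cauchy problem of \eqref{film}.

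\end{document}
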